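\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\biboptions{numbers,sort&compress}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\dd}{\,{\rm d}}
\allowdisplaybreaks
\begin{document}

\begin{frontmatter}
\title{Classification and Spatial Decay of Forced Waves for KPP Equations in $\R^N$ with a Degenerate Shifting Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the forced waves of
$$
u_t=\Delta u+u\big(a(x-cte_1)-u\big),\qquad t>0,\ x\in\R^N,
$$
and of more general KPP equations, when the growth rate $a$ tends to zero ahead of the habitat. Tang, Wu and Wu classified these waves for $N=1$ and for positive, eventually monotone $a$. We obtain a classification in every dimension, allowing $a$ to oscillate, to change sign and to depend on all the variables. We assume a bound on the transversal oscillation of $a$ in a forward cone, and a bound on the volume of the most favorable region which is automatic for $N\le7$. Neither is needed if $a$ depends only on $x_1$.

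We prove that the forced waves are totally ordered. An exponentially decaying wave exists exactly when $c$ is below a spectral threshold. Other waves exist exactly when a subexponential solution $h$ of the linearized equation is integrable along the positive $x_1$-axis. They then form a curve $(\phi_K)_{0<K\le+\infty}$, where $K=\lim\phi_K/h$, and we determine the decay of the maximal one. In particular, a planar environment admits only planar waves. Counterexamples show that the dimension $7$ and the admissible order $1/x_1$ of the oscillation are both optimal.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A population whose habitat moves with speed $c>0$ in the direction $e_1$ can be modelled by
\begin{equation}\label{evol}
u_t=\Delta u+f(x-cte_1,u),\qquad t>0,\ x\in\R^N .
\end{equation}
The states that keep pace with the habitat are the forced waves, that is, the positive solutions of the form $\phi(x-cte_1)$. When $f$ is of KPP type, their number depends on the behavior at infinity of the growth rate $a=f_u(\cdot,0)$.

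If $a$ is uniformly negative outside a bounded set, there is at most one wave, and a generalized principal eigenvalue decides whether it exists. This was proved by Berestycki et al.\ \cite{BDNZ} for $N=1$ and by Berestycki and Rossi \cite{BR08} for all $N$. For $N=1$ and a habitat that is favorable near $-\infty$, Berestycki and Fang \cite{BF} showed that the waves are ordered and may form a continuum. They treated the degenerate case $a(+\infty)=0$ for certain decay rates of $a$. This case is related to the critical situation of \cite[Problem 4.6]{BR06}, in which the principal eigenvalues do not decide existence.

Tang, Wu and Wu \cite{TWW} settled the degenerate case for $N=1$ and $f=u(a(z)-u)$, assuming that $0<a\le\alpha=a(-\infty)$ and that $a'\le0$ near $+\infty$. They proved that an exponentially decaying wave exists if and only if $c<2\sqrt\alpha$, and that other waves exist if and only if
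\begin{equation}\label{TWWtest}
\int^{+\infty}\widetilde\sigma_2(z)\dd z<+\infty,\qquad
\widetilde\sigma_2(z)=\exp\int_{z_0}^z\sigma_2,\qquad \sigma_2=\frac{-c+\sqrt{c^2-4a}}2 .
\end{equation}
They also found the decay rates of all these waves. Tang, Wang and Wu \cite{TWaW} have since studied the critical speed for $a(+\infty)>0$, again on the line; references on the stability of the degenerate waves can be found there.

These one-dimensional results rest on the asymptotic integration of ODEs and on the ordering of the waves. In $\R^N$ neither tool is available. Already for a constant $a>0$ there are infinite-dimensional families of nonplanar waves, see Hamel and Nadirashvili \cite{HN} and Guo, Wang and Zhou \cite{GWZ}. For $c=0$, Rossi and Tough \cite{RT} recently proved that bounded positive steady states of logistic equations are unique in dimension at most $6$, and need not be unique in higher dimension. For $c>0$ the symmetrizing measure $e^{cx_1}{\rm d}x$ has exponential growth, and uniqueness can fail in every dimension.

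In this paper we classify the forced waves of degenerate environments in $\R^N$. The ordering becomes a conclusion, and \eqref{TWWtest} is replaced by a test on a positive solution of the linearized equation. For $N=1$ the result covers every bounded continuous $a$ with $a(+\infty)=0$, a class in which \eqref{TWWtest} can give the wrong answer.

\section{Formulation of the problem and main results}

Write $x=(z,y)\in\R\times\R^{N-1}$ and $L=\Delta+c\,\partial_z+a(x)$, with $c>0$. A \emph{wave} is a positive classical solution of
\begin{equation}\label{wave}
L\phi=\phi\,g(z,\phi)\qquad\text{in }\R^N .
\end{equation}
No condition is imposed at infinity. We make the following assumptions.

\begin{enumerate}
\item[($H_1$)] $g\in C^1(\R\times(0,+\infty))$ is positive, and for some $0<p\le1\le P$ and $C\ge1$,
$$p\,g\le u\,g_u\le P\,g,\qquad g(z,u)\le Cg(z',u)\quad\text{for all }z,z',u.$$
We put $g(z,0)=0$ and $g_0(u)=g(0,u)$.

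\item[($H_2$)] $a$ is bounded and locally H\"older continuous (continuous if $N=1$), and both $a(z,0)$ and $\sup_ya(z,y)$ tend to $0$ as $z\to+\infty$. There are $\eta_0\in(0,1]$, $M\ge0$ and a continuous nonincreasing function $\varepsilon>0$ with $\int^{+\infty}\varepsilon(z)z^{-1}{\rm d}z<+\infty$ such that, for large $z$ and $|y|,|y'|\le\eta_0z$,
\begin{equation}\label{osc}
|a(z,y)-a(z,y')|\le\frac Mz+\frac{\varepsilon(z)}{z^2}\,(|y|+|y'|)\,|y-y'| .
\end{equation}

\item[($H_3$)] Either $a$ is independent of $y$, or for some $\delta_0>0$ the set $\mathcal E=\{a>c^2/4-\delta_0\}$ satisfies
\begin{equation}\label{vol}
\int_{\mathcal E\cap\{|y|<R\}}e^{cz}\dd x=O(R^{2+4/P})\qquad\text{as }R\to+\infty.
\end{equation}
\end{enumerate}
We say that ($H_2'$) holds if, in addition, $M$ can be replaced by $\varepsilon(z)$ in \eqref{osc}.

\begin{remark}
The logistic case is $g=u$, $p=P=1$. Condition \eqref{osc} holds for every function of $z$, for every $a=O(1/|x|)$, for radial functions with $|a'(r)|\le\varepsilon(r)/r$, and for sums of these. By ($H_2$), the set $\{a>c^2/8\}$ lies in a half-space $\{z<z_0\}$. Hence \eqref{vol} is automatic when $N\le3+4/P$, which means $N\le7$ in the logistic case. It holds in every dimension if $\limsup_{|x|\to\infty}a<c^2/4$.
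\end{remark}

Define $c_*\ge0$ by
$$
\frac{c_*^2}4=\sup\Big\{\int_{\R^N}\big(af^2-|\nabla f|^2\big):\ f\in C_c^\infty(\R^N),\ \|f\|_{L^2}=1\Big\}.
$$
The following standard facts are proved in the Appendix.

\begin{lemma}\label{basic}
Assume $(H_1)$ and $(H_2)$.

{\rm(i)} Let $u\ge0$ be a subsolution and $v>0$ a supersolution of the equation \eqref{wave} on the closure of a bounded open set. If $u\le v$ on the boundary, then $u\le v$. In a ball, the Dirichlet problem with positive continuous data has a unique positive solution.

{\rm(ii)} There is $S$ such that every positive solution in a closed unit ball is at most $S$ at the center. Every wave satisfies $\sup_y\phi(z,y)\to0$ as $z\to+\infty$. If a wave exists, there is a maximal wave $\Phi$.

{\rm(iii)} If $c<c_*$, there is a minimal wave $\phi_0$, and $\phi_0\le C_\delta e^{-(c-\delta)z}$ for every $\delta\in(0,c)$. If $c\ge c_*$, put $\phi_0=0$. In both cases, every nonnegative solution in a ball with zero boundary values lies below $\phi_0$.
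\end{lemma}

Let $\CC_\eta=\{|y|\le\eta z\}$ and $\Pi_R=\{z>0,\ |y|\le R\sqrt z\}$. A positive function $u$, defined at least in $\{z>z_0,\ |y|<\eta_0z\}$ for some $z_0$, is called \emph{slow} if
$$\log u=o(z)\quad\text{as }z\to+\infty,\ \text{uniformly in $\CC_\eta$, for every }\eta<\eta_0 .$$
A limit \emph{in paraboloids} is a limit as $z\to+\infty$ which is uniform in each $\Pi_R$. Our main results are the following.

\begin{theorem}\label{main}
Assume $(H_1)$--$(H_3)$. The equation $Lh=0$ has a slow solution $h$, and the ratio of any two slow solutions has a finite positive limit in paraboloids. Put
$$I=\int^{+\infty}g_0\big(h(z,0)\big)\dd z .$$

{\bf(I)} If $c<c_*$, then $\log\phi_0(z,0)\sim-cz$ and all the other waves are slow. If $c\ge c_*$, all waves are slow.

{\bf(II)} If $I=+\infty$, there is no slow wave.

{\bf(III)} If $I<+\infty$, then for each $K\in(0,+\infty]$ there is exactly one wave $\phi_K$ with $\phi_K/h\to K$ in paraboloids, and there is no other slow wave. The map $K\mapsto\phi_K$ is strictly increasing and continuous from $[0,+\infty]$ to $C_{\rm loc}(\R^N)$. The maximal wave $\Phi=\phi_\infty$ is the only wave with $\int^{+\infty}g_0(\phi(z,0))\dd z=+\infty$.

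In particular, a wave exists if and only if $c<c_*$ or $I<+\infty$, and the waves are totally ordered. If $a$ is independent of $y$, so is every wave.
\end{theorem}

Let $A(z)=a(z,0)$, and let $H$ be a slow solution of $H''+cH'+AH=0$. It exists by the case $N=1$ of the theorem.

\begin{theorem}\label{decay}
Assume $(H_1)$--$(H_3)$.

{\bf(I)} Let $g=u^m$ with $m>0$, and let $I<+\infty$. In each $\Pi_R$, for large $z$, the ratio of $\Phi^m$ to
$$\frac{c\,h(z,0)^m}{m\int_z^{+\infty}h(s,0)^m\dd s}$$
lies between two positive constants. Under $(H_2')$ it tends to $1$.

{\bf(II)} Under $(H_2')$, $h/H$ has a finite positive limit in paraboloids. Up to a constant factor, $H\sim\exp(-\frac1c\int^z_{z_0}A)$ if $A$ is square integrable near $+\infty$, and $H\sim\widetilde\sigma_2$ (formed with $A$) if $A$ has bounded variation near $+\infty$.

{\bf(III)} If $a$ is independent of $y$ and $c<c_*$, then $\phi_0\sim K_0e^{-cz}/H(z)$ for some $K_0>0$.
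\end{theorem}

\begin{remark}\label{examples}
(i) Under the assumptions of \cite{TWW} we have $c_*=2\sqrt\alpha$, and $h$ is asymptotic to a multiple of $\widetilde\sigma_2$. So we recover the classification and the decay rates of that paper.

(ii) In any dimension, if $g=u^m$ and $a=\kappa/|x|$ for large $|x|$, slow waves exist if and only if $m\kappa>c$.

(iii) Let $g=u$ and $a=\kappa z^{-1/2}\sin z$ for large $z$. Slow waves exist if and only if $\kappa^2>2c(1+c^2)$, whereas \eqref{TWWtest} holds if and only if $\kappa^2>2c^3$. This is verified at the end of Section 4.

(iv) Without ($H_2'$), the values of $a$ on the axis do not decide the test. Let $h=z^{-k}\varphi(y/\sqrt z)$, with $\varphi>0$ smooth and constant outside a ball, and let $a=-(\Delta h+ch_z)/h=O(1/z)$ in the cone. For $g=u$ the test reads $k>1$, while $za(z,0)\to ck-\Delta\varphi(0)/\varphi(0)$, which can be any number.
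\end{remark}

The next result shows that the exponent in \eqref{vol} and the term $M/z$ in \eqref{osc} cannot be improved. We make no such claim for the condition on $\varepsilon$.

\begin{theorem}\label{sharp}
Fix $c>0$.

{\bf(I)} Let $g=u^P$, $P\ge1$ and $N>3+4/P$. There is $a$ satisfying $(H_2)$ for which a continuum of waves are $O(e^{-cz})$.

{\bf(II)} Let $g=u$ and $N=2$, and let $\omega(z)\to+\infty$ arbitrarily slowly. There is $a$ satisfying $(H_3)$, and $(H_2)$ with $\omega(z)$ in place of $M$, such that $Lh=0$ has a slow solution with $I<+\infty$ but no wave exists.

{\bf(III)} Let $g=u$ and $N=2$. There is a smooth $a=O(|x|^{-1}\log\log|x|)$ for which the waves are not totally ordered.
\end{theorem}

In biological terms, the threshold $c_*$ tells whether the habitat itself can hold the population. The test $I<+\infty$ tells whether a sparse population far ahead of the habitat can feed it. It involves only a paraboloid around the direction of motion, in which diffusion mixes the individuals so well that a single parameter $K$ remains.

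The proofs combine three known methods. The two-point maximum principle is that of Ishii and Lions \cite{IL}, the analytic form of the reflection coupling of \cite{LR}. Doob transforms are used as in \cite{Pin} and, for semilinear equations, \cite{EP}. The exponent $2+4/P$, and its sharpness by Hardy-type examples, are due to Rossi and Tough \cite{RT} in the case without drift; here it applies to the $N-1$ transversal variables.

Section 3 studies slow solutions in a forward cone. Section 4 proves Theorems \ref{main} and \ref{decay}, and Section 5 proves Theorem \ref{sharp}.

\section{Existence and asymptotic behavior of slow local solutions}

In this section we assume ($H_1$) and ($H_2$). For $u>0$ put
$$\LL_u=\Delta+(ce_1+2\nabla\log u)\cdot\nabla .$$
If $(\Delta+c\partial_z+V)u=0$ and $(\Delta+c\partial_z+\widetilde V)\widetilde u=0$, then
\begin{equation}\label{doob}
\LL_u\Big(\frac{\widetilde u}u\Big)=(V-\widetilde V)\frac{\widetilde u}u,\qquad \LL_u\log u=|\nabla\log u|^2-V .
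\end{equation}
If $V$ is bounded, then $\nabla\log u$ is bounded away from the boundary, by Harnack's inequality and interior estimates.

Let $u$ be a wave, or a positive solution of $Lu=0$ in the cone. Then $V\to0$ in $\CC_{\eta_0}$. If $x_n\to\infty$ in $\CC_\eta$ with $\eta<\eta_0$, a subsequence of $u(x_n+\cdot)/u(x_n)$ converges in $C^1_{\rm loc}$ to a positive entire solution of $\Delta U+cU_z=0$. We call $U$ a \emph{limit profile}. By the representation of positive solutions of the Helmholtz equation \cite{CL},
\begin{equation}\label{martin}
U(x)=\int_{\{|\xi|^2+c\xi_1=0\}}e^{\xi\cdot x}\dd\mu(\xi)
\end{equation}
for a probability measure $\mu$. In particular $\log U$ is convex and $U_z\ge-cU$.

\begin{lemma}\label{small}
Let $u$ be a slow wave or a slow solution of $Lu=0$. Then $\nabla\log u\to0$ as $z\to+\infty$ in $\CC_\eta$, for every $\eta<\eta_0$.
\end{lemma}

\begin{proof}
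Let $\ell=\log u$. Fix a vector $e\perp e_1$ and put $q=1-u(\cdot+e)/u$. By \eqref{doob}, \eqref{osc} and the monotonicity of $g$, we have $\LL_uq\ge-C/z$ wherever $q>0$.

Suppose that $q(x_n)\ge\delta>0$ with $x_n=(z_n,y_n)\to\infty$ in $\CC_\eta$. Choose $\sigma>0$ so that the balls $B(x_n,\sigma z_n)$ lie in some $\CC_{\eta'}$ with $\eta'<\eta_0$. For fixed $\Lambda>0$, maximize
$$q+\frac{\Lambda\ell}{z_n}-\frac{|x-x_n|^2}{\sigma^2z_n^2}$$
over the closed ball. Since $q<1$ and $\ell=o(z_n)$, for large $n$ the maximum is attained at an interior point $x_n'$, and $q(x_n')\ge\delta-o(1)$. Applying $\LL_u$ there gives $|\nabla\ell(x_n')|^2\le C/\Lambda+o(1)$, with $C$ independent of $\Lambda$. A limit profile along $(x_n')$ therefore satisfies, by convexity of $\log U$,
$$1-\delta\ge U(e)\ge\exp\big(-|e|\sqrt{C/\Lambda}\big).$$
This is false for large $\Lambda$. Hence $\limsup q\le0$ for every $e$ and $\eta$, and all limit profiles are independent of $y$. They have the form $U=1-B+Be^{-cz}$ with $0\le B\le1$.

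Let $\delta\in(0,c)$. If such a profile has $-U_z/U\ge\delta$ at $z=0$, then $-U_z/U>\delta$ for $z<0$. By compactness, if $-\ell_z(x)\ge\delta$ at a distant point of $\CC_{\eta'}$, then $-\ell_z\ge\delta/2$ on $[x-e_1,x]$ and $-\ell_z(x-e_1)\ge\delta$. Starting from $x\in\CC_\eta$ we can repeat this $\lfloor\sigma z\rfloor$ times, which contradicts $\ell=o(z)$. So $B=0$ for every limit profile.
\end{proof}

We need a quantitative version in the directions $y$. Extend $\varepsilon$ by a constant near $0$ and replace it by $\widetilde\varepsilon(z)=\int_0^1\varepsilon(zs^2)\dd s\ge\varepsilon(z)$. Since $2z\widetilde\varepsilon\,'=\varepsilon-\widetilde\varepsilon$, the integral condition is preserved. So we may assume that $-\varepsilon/2\le z\varepsilon'\le0$. Then $z\varepsilon(z)\to+\infty$, and
$$E(z):=\int_z^{+\infty}\frac{\varepsilon(s)}s\dd s\quad\text{satisfies}\quad 0\le E''\le\frac2z|E'| .$$
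Put $r=|y-y'|$, $\varrho=(|y|^2+|y'|^2)^{1/2}$ and $C_0=\max\{1,16/c\}$. For a positive $C^2$ function $Q(z,\varrho)$ with $Q_z\le0\le Q_\varrho$, let
\begin{equation}\label{modulus}
\Omega(z,y,y')=C_0M\log(1+r/\sqrt z)+rQ(z,\varrho).
\end{equation}

\begin{lemma}\label{two}
Let $\ell=\log u$, where $u$ is a positive $C^2$ solution of $Lu=0$ or of \eqref{wave}, with any coefficient $a$. Suppose that $\ell(z,y)-\ell(z,y')-\Omega$ has a positive local maximum at a point with $z\ge6/c$, and that $|\ell_z|\le c/4$ at $x=(z,y)$ and at $x'=(z,y')$. Then $r>0$ and
\begin{equation}\label{twoineq}
\begin{aligned}
0\le{}&Q_{zz}+\frac c2Q_z+C_N\Big(|Q_{\varrho\varrho}|+\frac{Q_\varrho}\varrho\Big)+3Q_\varrho\Big(\frac{C_0M}{\sqrt z}+Q+\varrho Q_\varrho\Big)\\
&+\frac1r\Big(a(x)-a(x')-\frac Mz\Big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We have $u(x)>u(x')$, so $r>0$. Complete $e=(y-y')/r$ to an orthonormal basis $e,f_1,\dots,f_{N-2}$ of $\R^{N-1}$, and consider the constant coefficient operator
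$$\mathcal A=\partial_z^2+\big(e\cdot(\nabla_y-\nabla_{y'})\big)^2+\sum_j\big(f_j\cdot(\nabla_y+\nabla_{y'})\big)^2 .$$
At the maximum, $\Delta\ell(x)-\Delta\ell(x')\le\mathcal A\Omega$. Subtract the equations for $\ell$ at $x$ and $x'$, and use the first order conditions and the monotonicity of $g$. With $b=c+\ell_z(x)+\ell_z(x')\ge c/2$, we get
$$0\le\mathcal A\Omega+b\,\Omega_z+|\nabla_y\Omega|^2-|\nabla_{y'}\Omega|^2+a(x)-a(x').$$
On functions of $(z,r)$ we have $\mathcal A=\partial_z^2+4\partial_r^2$. With $s=r/\sqrt z$, the first term of \eqref{modulus} thus contributes to $\mathcal A\Omega+b\,\Omega_z$ at most
$$-\frac{C_0M}z\Big(\frac4{(1+s)^2}+\frac{cs}{8(1+s)}\Big)\le-\frac Mz .$$
Next, $\mathcal A(rQ)=r(\mathcal AQ+4Q_\varrho/\varrho)$. Finally, $\nabla_y\Omega=\Omega_re+rQ_\varrho y/\varrho$ and $\nabla_{y'}\Omega=-\Omega_re+rQ_\varrho y'/\varrho$, where $0\le\Omega_r\le C_0M/\sqrt z+Q$. The difference of their squares is at most $rQ_\varrho(2\sqrt2\,\Omega_r+\sqrt2\,\varrho Q_\varrho)$. Dividing by $r$ gives \eqref{twoineq}.
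\end{proof}

\begin{lemma}\label{grad}
Let $u$ be as in Lemma \ref{small} and let $\eta<\eta_0$. As $z\to+\infty$, uniformly in $\CC_\eta$,
\begin{equation}\label{gradest}
\sqrt z\,|\nabla_y\log u|\le2C_0M+o(1)\big(1+|y|/\sqrt z\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi$ be smooth and convex, equal to $1$ on $[0,1]$ and to $t/2$ on $[3,+\infty)$. Then $\max\{1,t/2\}\le\Psi\le1+t/2$ and $0\le t\Psi'\le\Psi$. Also $\Psi\le t$ wherever $\Psi'\ne0$.

Fix a small $\kappa>0$, and put $B=C_0M+\sqrt\kappa$ and $\Lambda=\kappa^{-2}$. Take $z_1$ so large that, for $z\ge z_1$, we have $\Lambda\varepsilon\le1$, $\Lambda E\le1$, and $|\nabla\ell|\le\min\{1,c/4,\kappa\eta/2\}$ in $\CC_\eta$. For $\sigma>0$ define
$$\mu(z)=\frac B{\sqrt z}+\frac{z_1}z+\sigma\big(1+\Lambda E(z)\big),\qquad t=\frac{\kappa\varrho}{z\mu},\qquad Q=\mu\Psi(t).$$
We claim that $\ell(z,y)-\ell(z,y')\le\Omega$ for $z\ge z_1$ and $|y|,|y'|\le\eta z$. This holds for $z=z_1$, where $Q\ge1$. It holds on the lateral boundary, where $Q\ge\kappa\eta/2$. It holds for large $z$ by Lemma \ref{small}, since $Q\ge\sigma$. So if the claim fails, \eqref{twoineq} holds at some interior point.

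Put $\nu=-z\mu'/\mu$. Inspecting the three terms of $\mu$ gives
$$\frac{\Lambda\varepsilon}2\le\nu\le1,\qquad \nu\mu^2\ge\frac{B^2}{2z},\qquad 0\le\mu''\le\frac2z|\mu'| .$$
Consequently
$$D:=-zQ_z=\mu\big[\nu(\Psi-t\Psi')+t\Psi'\big]\ge\max\{\nu Q,\ \mu t\Psi'\}.$$
Moreover $Q_{zz}=\mu''(\Psi-t\Psi')+\mu z^{-2}\big(2t\Psi'+(1-\nu)^2t^2\Psi''\big)$. After multiplication by $z$, the other terms of \eqref{twoineq} are bounded as follows:
\begin{align*}
zQ_{zz}&\le\frac{2D}z+\frac{C\mu}z\le\Big(\frac2z+\frac C{\Lambda z\varepsilon}\Big)D,\\
z\Big(|Q_{\varrho\varrho}|+\frac{Q_\varrho}\varrho\Big)&\le\frac{C\kappa^2}{z\mu}\le\frac{C\kappa^2}{B^2}D\le C\kappa D,\\
3zQ_\varrho\Big(\frac{C_0M}{\sqrt z}+Q+\varrho Q_\varrho\Big)&\le9\kappa\mu\Psi\Psi'\le9\kappa D,\\
\frac zr\Big(a(x)-a(x')-\frac Mz\Big)&\le\frac{2\varepsilon\varrho}z\le\frac{4\varepsilon Q}\kappa\le8\kappa D .
\end{align*}
Here $C$ depends only on $\Psi$. If $\kappa$ is small and $z_1$ is large, independently of $\sigma$, their total contribution is less than $cD/2$. This contradicts \eqref{twoineq} and proves the claim. Letting $\sigma\to0$ and $y'\to y$, we find
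$$|\nabla_y\ell|\le\frac{2C_0M+\sqrt\kappa}{\sqrt z}+\frac{z_1}z+\frac{\kappa|y|}z\qquad(z\ge z_1).$$
As $\kappa$ is arbitrarily small, \eqref{gradest} follows.
\end{proof}

\begin{lemma}\label{existh}
The equation $Lh=0$ has a slow solution.
\end{lemma}

\begin{proof}
Let ${\rm pr}_z$ be the projection of $\R^{N-1}$ onto $\{|y|\le\eta_0z\}$. Let $\varpi_n$ act on each coordinate as the $4n$-periodic triangle wave that equals the identity on $[-n,n]$. Put $a_n(z,y)=a(z,{\rm pr}_z\varpi_ny)$. Then $a_n=a$ in $\CC_{\eta_0}\cap\{z\le n\}$, and $a_n\to0$ as $z\to+\infty$ uniformly in $y$ and $n$. For large $z$ and all $y,y'$,
$$|a_n(z,y)-a_n(z,y')|\le\frac{M+2\varepsilon(z)r}z .$$
For large $z_0$, $n\ge z_0+1$ and $\lambda\in[0,1]$, let $u$ be the $y$-periodic solution of
$$\Delta u+cu_z+\lambda a_nu=0\quad(z_0<z<n),\qquad u_z(z_0,\cdot)=0,\qquad u(n,\cdot)=1 .$$
Since $e^{-cz/2}$ is a strict supersolution of the homogeneous problem, $u$ exists, is unique and positive, and depends continuously on $\lambda$ in $C^1$. Let $\ell=\log u$, and suppose for the moment that $|\ell_z|\le c/4$ in the slab.

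Take $Q=16E(z)/c$ in \eqref{modulus}. By periodicity, $\ell(z,y)-\ell(z,y')-\Omega$ attains its maximum. A positive maximum cannot lie on $z=n$. It cannot lie on $z=z_0$, because $\Omega_z<0$ for $r>0$. It cannot be interior either, by Lemma \ref{two}, because $Q''+\frac c2Q'+2\varepsilon/z<0$ for $z\ge8/c$. Hence
\begin{equation}\label{crude}
|\nabla_y\ell|\le C_0M/\sqrt z+16E(z)/c .
\end{equation}

We claim that for each $\delta>0$ there is $z_\delta$, independent of $z_0,n,\lambda$, such that $|\ell_z|\le\delta$ for $z\ge z_\delta$. Otherwise we normalize and translate at points with $z\to+\infty$. By \eqref{crude} and elliptic estimates up to the boundary, we obtain a nonconstant solution $U(z)>0$ of $U''+cU'=0$ with $|U'|\le cU/4$. Its interval of definition is either unbounded to the left, or has $U'=0$ at its left end. Both cases are impossible.

Now fix $z_0\ge z_{c/8}$. Then $|\ell_z|\le c/4$ implies $|\ell_z|\le c/8$. As $u\equiv1$ for $\lambda=0$, all the bounds above hold for $\lambda=1$ by continuity. As $n\to+\infty$, a subsequence of $u/u(z_0,0)$ converges in the cone to a positive solution of $Lh=0$ with $\nabla\log h\to0$. This solution is slow.
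\end{proof}

Call $\MM=\Delta+\mathbf b\cdot\nabla$ \emph{admissible} if $\mathbf b-ce_1$ is a linear combination of logarithmic gradients of slow waves, of slow solutions of $Lu=0$, and of $H$. Writing $\mathbf b=(b_1,b')$, Lemmas \ref{small} and \ref{grad} give
\begin{equation}\label{drift}
b_1\to c,\qquad \sqrt z\,|b'|\le C+o(1)|y|/\sqrt z\qquad\text{in }\CC_\eta .
\end{equation}
From now on $\eta=\eta_0/2$, $k=c/20$, $\gamma=k\eta^2/2$, and
$$\Gamma=\{z>z_1,\ |y|<\eta z\},\qquad\Theta=e^{k|y|^2/z},\qquad W=\Theta e^{-\gamma z},$$
where $z_1$ is large, depending on $\MM$. Let $X_t=(Z_t,Y_t)$ be the diffusion generated by $\MM$. Let $\tau$ be its exit time from $\Gamma$, let $T_s$ be the hitting time of $\{z=s\}$, and put $\pi(x)=\PP_x(\tau<\infty)$. Since $b_1\ge c/2$, we have $Z_t\to+\infty$ almost surely on $\{\tau=\infty\}$.

\begin{lemma}\label{diff}
Let $\MM$ be admissible. There are $C$ and $R_0$ such that, for $x=(z,y)\in\Gamma$ and $s\ge z\Theta(x)$,
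\begin{gather}
\pi(x)+\EE_x[Z_\tau;\,\tau<\infty]\le CW(x),\label{exit}\\
\EE_x[\Theta(X_{T_s});\,T_s<\tau]\le C,\qquad \PP_x(T_s<\tau,\ X_{T_s}\in\Pi_{R_0})\ge\tfrac34-\pi(x).\label{tight}
\end{gather}
If $F>0$ is $C^1$ and $F'/F\to0$, then for $x=(z,0)$ and large $z$,
\begin{equation}\label{occ}
\begin{aligned}
\EE_x\int_0^\tau F(Z_t)\Theta(X_t)\dd t&\le C_F\int_z^{+\infty}F,\\
\EE_x\int_0^\tau F(Z_t)\mathbf 1_{\Pi_{R_0+1}}(X_t)\dd t&\ge C_F^{-1}\int_z^{+\infty}F .
\end{aligned}
\end{equation}
If moreover $F$ is integrable and $G=o(F\Theta)$ is continuous on $\overline\Gamma$, then $\EE_x\int_0^\tau|G(X_t)|\dd t=o(\int_z^{+\infty}F)$.
\end{lemma}

\begin{proof}
Let $\chi=|y|^2/z\le z$. By \eqref{drift},
$$z\MM\chi=2(N-1)+2\chi/z-b_1\chi+2b'\cdot y\le C-c\chi/2,\qquad z|\nabla\chi|^2\le5\chi .$$
Hence $z\MM\Theta\le k\Theta(C-c\chi/4)\le C'-2c\Theta$. Since $-k\Theta\le\Theta_z\le0$, for large $z_1$ and some $C_1$ we obtain
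$$\MM(z\Theta-C_1z)\le0,\qquad \MM W\le\Big[\frac Cz+\gamma\Big(\gamma-\frac c2+2k\Big)\Big]W\le-\frac{c\gamma}4W .$$
On $\partial\Gamma$ we have $W\ge z/C$, so the second inequality gives \eqref{exit}. Stopping the first at $T_s\wedge\tau$ gives $\EE_x[\Theta(X_{T_s});T_s<\tau]\le C_1+z\Theta(x)/s$. With Markov's inequality this proves \eqref{tight}.

We also have $\EE_x\int_0^\tau W(X_t)\dd t\le CW(x)$. Use this at time $0$ if $s\le z$, and at time $T_s$ if $s>z$. For $x=(z,0)$ it yields
$$\EE_x\int_0^\tau\Theta(X_t)\mathbf 1_{\{s\le Z_t\le s+1\}}\dd t\le Ce^{-\gamma(z-s)^+}.$$
As $F(s)\le Ce^{\gamma|z-s|/2}F(z)$, summing over $s$ proves the upper bound in \eqref{occ} and the last assertion. For the lower bound, \eqref{tight} shows that the process reaches each level $s\ge z$ inside $\Pi_{R_0}$ with probability at least $1/2$. It then stays within distance $1$ for a unit time with probability bounded below. Summing over $s$ completes the proof.
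\end{proof}

We shall apply \eqref{occ} to $F(z)=g_0(u(z,0))$, with $u$ as in Lemma \ref{small}. By ($H_1$), Lemma \ref{small} and \eqref{gradest},
\begin{equation}\label{Fcomp}
F'/F\to0,\qquad g(z,u)\le CF\Theta\ \text{ in }\Gamma,\qquad g(z,u)\ge F/C_R\ \text{ in }\Gamma\cap\Pi_R .
\end{equation}
The next lemma takes the place of asymptotic integration.

\begin{lemma}\label{limit}
Let $\MM$ be admissible, and let $w>0$ be continuous on $\overline\Gamma$. Suppose that $w(X_{t\wedge\tau})$ is a supermartingale, and that in each $\Gamma\cap\Pi_R$ the function $\log w$ is Lipschitz in $y$ with constant $C_R/\sqrt z$. Then $w$ has a limit $w_\infty\in[0,+\infty)$ in paraboloids, and $w\ge w_\infty(1-\pi)$ in $\Gamma$.
\end{lemma}

\begin{proof}
Let $w_\infty$ be the largest constant with $w\ge w_\infty(1-\pi)$. By \eqref{exit} it is finite, and $\liminf w\ge w_\infty$ in paraboloids. Suppose that $w(s_n,y_n)\ge w_\infty+2\delta$, where $\delta>0$ and $(s_n,y_n)\to\infty$ in $\Pi_R$. For some $r\in(0,1)$ we then have $w\ge w_\infty+\delta$ on the discs $D_n=\{s_n\}\times\overline B(y_n,r\sqrt{s_n})$.

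We use the tube estimate \cite[Section I.8]{Bass}. It says that a Brownian motion with bounded adapted drift stays within $r$ of a given Lipschitz path issued from its starting point, up to a given time, with probability bounded below in terms of these data. Start $X$ in $\Pi_{R_0}\cap\{z=s_n/2\}$, and put $\widehat Z_t=Z_{s_nt}/s_n$ and $\widehat Y_t=Y_{s_nt}/\sqrt{s_n}$. Consider the times $t\le1/c$ before this pair leaves $\{1/4<\widehat Z<2,\ |\widehat Y|<R+R_0+2\}$. By \eqref{drift}, the drift of $\widehat Y$ is bounded there, and $\widehat Z_t=1/2+ct+o(1)$ uniformly, in probability. Choose the path that goes linearly to $y_n/\sqrt{s_n}$ in time $1/(4c)$ and then rests. It follows that, for large $n$, $X$ hits $D_n$ before $\tau$ with probability at least some $p_0>0$.

Let $p_n(x)$ be the probability of hitting $D_n$ before $\tau$, starting from $x\in\Gamma$. By \eqref{tight}, $\liminf p_n\ge p_0(3/4-\pi)$. Apply this at $X_t$, and use Fatou's lemma and $\EE_x[\pi(X_t);t<\tau]=\PP_x(t<\tau<\infty)\to0$. We obtain $\liminf p_n\ge\frac34p_0(1-\pi)$.

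The function $w-w_\infty(1-\pi)$ gives a nonnegative supermartingale, and it is at least $\delta$ on $D_n$. So it is at least $\frac34\delta p_0(1-\pi)$ in $\Gamma$. This contradicts the definition of $w_\infty$.
\end{proof}

\section{Existence, ordering and multiplicity of forced waves}

We now assume ($H_1$)--($H_3$). For a wave $\phi$, let $X$ be the diffusion in $\R^N$ generated by $\LL_\phi$, whose drift is bounded. Put
$$\mathcal Z=\{Z_t\to+\infty\},\qquad\vartheta(x)=\PP_x(\mathcal Z).$$
Then $\LL_\phi\vartheta=0$, and $\vartheta(X_t)\to\mathbf 1_{\mathcal Z}$ almost surely. Either $\vartheta\equiv0$ or $\vartheta>0$. In the second case the process conditioned on $\mathcal Z$ is generated by $\LL_{\vartheta\phi}$ (see \cite{Pin} for Doob transforms). We first show that the paths outside $\mathcal Z$ contribute nothing beyond $\phi_0$.

\begin{lemma}\label{lateral}
Every wave satisfies $(1-\vartheta)\phi\le\phi_0$.
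\end{lemma}

\begin{proof}
Let $v=(1-\vartheta)\phi$, so that $Lv=g(z,\phi)v$. Choose $z_0$ with $a\le3c^2/16$ for $z\ge z_0$. Then $\LL_\phi(e^{-3cz/4}/\phi)\le0$ for $z>z_0$. Outside $\mathcal Z$ the process returns to some half-space $\{z\le j\}$ at arbitrarily large times. Since the drift is bounded, it then almost surely reaches $\{z\le z_0\}$. Optional stopping and $\phi\le S$ give
\begin{equation}\label{vdecay}
v\le C\min\{1,e^{-3cz/4}\}.
\end{equation}
Put $d=(v-\phi_0)^+$. By ($H_1$),
$$g(z,\phi)-g(z,\phi_0)\ge p\,g(z,\phi)(1-\phi_0/\phi)\ge C^{-1}\phi^{P-1}d\ge C^{-1}d^P .$$
Kato's inequality thus yields, in the weak sense,
\begin{equation}\label{dineq}
\big(L-g(z,\phi_0)\big)d\ge C^{-1}d^{1+P}.
\end{equation}
The form $\mathcal Q(f)=\int|\nabla f|^2+(c^2/4-a+g(z,\phi_0))f^2$ is nonnegative. For $c\ge c_*$ this follows from the definition of $c_*$. For $c<c_*$ it holds because $e^{cz/2}\phi_0$ is a positive solution of the associated equation.

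Let $\psi=e^{cz/2}d$, which is $O(e^{-c|z|/4})$ by \eqref{vdecay}. For a compactly supported Lipschitz function $\xi$, testing \eqref{dineq} with $e^{cz}\xi^2d$ gives
$$\mathcal Q(\xi\psi)+C^{-1}\int d^P\xi^2\psi^2\le\int|\nabla\xi|^2\psi^2 .$$
Suppose that \eqref{vol} holds. Using first $\mathcal Q\ge0$ and then the definition of $\mathcal E$, we get
\begin{equation}\label{energy}
\int d^P\xi^2\psi^2\le C\int|\nabla\xi|^2\psi^2,\qquad
\delta_0\int\xi^2\psi^2\le C\int_{\mathcal E}\xi^2\psi^2+\int|\nabla\xi|^2\psi^2 .
\end{equation}
By truncation both inequalities extend to $\xi=e^{-|y|/R}$. For large $R$ they give $\int d^P\xi^2\psi^2\le CR^{-2}\int_{\mathcal E}\xi^2\psi^2$. By \eqref{vol}, $\int_{\mathcal E}\xi^2e^{cz}\le CR^{2+4/P}$. H\"older's inequality then gives, for any $R'\ge0$,
$$\int d^{2+P}\xi^2e^{cz}\le\frac C{R^2}\int_{|y|<R'}\psi^2+C\Big(\int_{|y|\ge R'}d^{2+P}\xi^2e^{cz}\Big)^{2/(2+P)} .$$
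Taking $R'=0$ and $R\to+\infty$ shows that $\int d^{2+P}e^{cz}<+\infty$. Letting $R\to+\infty$ and then $R'\to+\infty$ shows that $d=0$.

Suppose instead that $a$ is independent of $y$. Then so is $\phi_0$, by minimality, and the one-dimensional form $\mathcal Q$ is nonnegative. The function $\sup_yd(z,y)$ satisfies \eqref{dineq}, being an increasing limit of finite maxima of translates of $d$. The first inequality of \eqref{energy}, in dimension one and with $\xi\to1$, shows that it vanishes.
\end{proof}

\begin{lemma}\label{slow}
Every wave $\phi\ne\phi_0$ is slow, and $X_t/t\to ce_1$ in probability on $\mathcal Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{lateral}, $\vartheta>0$. The function $\ell=\log(\vartheta\phi)$ is Lipschitz and bounded above. Let $\widehat\EE$ denote expectation conditioned on $\mathcal Z$. Since $a^+(X_t)\to0$ on $\mathcal Z$, \eqref{doob} and It\^o's formula give
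$$\widehat\EE\int_0^t|\nabla\ell(X_s)|^2\dd s\le\widehat\EE\,\ell(X_t)+o(t).$$
So the left side and $\widehat\EE|\ell(X_t)|$ are both $o(t)$. The drift is $ce_1+2\nabla\ell$, hence $\widehat\EE|X_t-cte_1|=o(t)$. It follows that $\ell(ct,0)=o(t)$, and therefore $\log\phi(z,0)=o(z)$.

The functions $\ell_n=n^{-1}\log\phi(n\,\cdot)$ are uniformly Lipschitz. Any limit $\bar\ell$ satisfies $\bar\ell\le0$, and $\bar\ell(z,0)=0$ for $z>0$. In the open cone $\{|y|<\eta_0z\}$ we have $n^{-1}\Delta\ell_n+|\nabla\ell_n|^2+c\,\partial_z\ell_n\to0$ locally uniformly. For $v\in\R^{N-1}$ we also have $|\nabla\ell_n|^2\ge c\,v\cdot\nabla_y\ell_n-c^2|v|^2/4$. Hence
$$\partial_z\bar\ell+v\cdot\nabla_y\bar\ell\le c|v|^2/4$$
in the cone, in the sense of distributions. Integrating from $(z,y)$ to $(s,0)$ gives $-\bar\ell(z,y)\le c|y|^2/(4(s-z))$. Letting $s\to+\infty$ shows that $\bar\ell=0$ in the cone. Thus $\phi$ is slow.
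\end{proof}

\begin{lemma}\label{compare}
Let $\phi$ and $\widetilde\phi$ be slow waves. If $\limsup_{z\to+\infty}\widetilde\phi(z,0)/\phi(z,0)\ge1$, then $\widetilde\phi\ge\phi$ in $\R^N$.
\end{lemma}

\begin{proof}
Let $w=\min\{\widetilde\phi/\phi,1\}$. By \eqref{doob} and the It\^o--Tanaka formula, $w(X_t)$ is a supermartingale. Lemma \ref{limit} applies with $w_\infty=1$, so $1-w\le\pi\le CW$ in $\Gamma$. By Lemma \ref{slow}, $w(X_t)\to1$ in probability on $\mathcal Z$. Since $\widetilde\phi\ge\phi_0$, Lemma \ref{lateral} gives $w\ge1-\vartheta$. So $w(X_t)\to1$ outside $\mathcal Z$ as well. Therefore $w(x)\ge\lim\EE_xw(X_t)=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Lemma \ref{existh} provides $h$. For two slow solutions $h_1,h_2$, Lemma \ref{limit} applies to both $h_1/h_2$ and $h_2/h_1$, so the limit of the ratio is finite and positive. If $c<c_*$, then \eqref{martin} gives $\liminf\partial_z\log\phi_0(z,0)\ge-c$. With Lemmas \ref{basic}(iii) and \ref{slow}, this proves (I).

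Let $\phi$ be a slow wave. Since $\LL_\phi(h/\phi)=-g(z,\phi)h/\phi$, Lemma \ref{limit} shows that $\phi/h$ has a limit $K(\phi)\in(0,+\infty]$ in paraboloids. Put $J(\phi)=\int^{+\infty}g_0(\phi(z,0))\dd z$. Below, $B_n$ is the ball of radius $n$ centered at the origin.

\emph{Step 1: $K(\phi)<+\infty$ if and only if $J(\phi)<+\infty$.} For the diffusion generated by $\LL_\phi$ we have $\EE_x\int_0^\tau(g(\cdot,\phi)h/\phi)(X_t)\dd t\le h(x)/\phi(x)$. If $K(\phi)<+\infty$, then \eqref{occ} and \eqref{Fcomp} give $J(\phi)<+\infty$.

Conversely, let $J(\phi)<+\infty$, and use the diffusion generated by $\LL_h$, started far out on the axis. By \eqref{occ} and \eqref{Fcomp}, $\int_0^\tau g(Z_t,\phi(X_t))\dd t<+\infty$ almost surely. The process
$$\frac\phi h(X_{t\wedge\tau})\exp\Big(-\int_0^{t\wedge\tau}g(Z_s,\phi(X_s))\dd s\Big)$$
is a nonnegative local martingale. So $\sup_{t<\tau}(\phi/h)(X_t)<+\infty$ almost surely. By \eqref{tight}, this excludes $K(\phi)=+\infty$.

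\emph{Step 2: if $\phi$ is slow and $\phi\ne\Phi$, then $J(\phi)<+\infty$.} For $m>0$ let $w=(\phi/\Phi)^m$, and let $\MM$ be the admissible operator with drift $ce_1+(1-m)\nabla\log\phi+(1+m)\nabla\log\Phi$. A direct computation gives
\begin{equation}\label{power}
\MM w=-m\,w\big(g(z,\Phi)-g(z,\phi)\big).
\end{equation}
Take $m=p$. By ($H_1$), $\MM w\le-p\,g(z,\phi)(1-w)$. By Lemma \ref{limit}, $w$ has a limit in paraboloids, and by Lemma \ref{compare} this limit is less than $1$. Now \eqref{occ} gives $J(\phi)<+\infty$ as in Step 1.

\emph{Step 3: if a slow wave exists, there is one with $K(\phi)<+\infty$, and $I<+\infty$.} The strong maximum principle gives $\Phi(0)>\phi_0(0)$. Solve the Dirichlet problem in $B_n$ with data $\theta\Phi$, $0<\theta\le1$. The solution depends continuously on $\theta$ and equals $\Phi$ for $\theta=1$. By Lemma \ref{basic}(iii), its limit as $\theta\to0$ lies below $\phi_0$. So we can choose $\theta$ such that its value at the origin is $(\phi_0(0)+\Phi(0))/2$.

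Letting $n\to+\infty$ along a subsequence, we get a wave $\phi$ different from $\phi_0$ and $\Phi$. By Steps 1 and 2, $K(\phi)$ and $J(\phi)$ are finite. Hence $I<+\infty$, by ($H_1$). This proves (II).

\emph{Step 4: if $I<+\infty$, a slow wave exists.} Use the diffusion generated by $\LL_h$. Let $u_n$ solve the Dirichlet problem in $B_n$ with a constant datum larger than $\sup_{B_n\cap\Gamma}h$. Until the exit from $B_n\cap\Gamma$, the process
$$\min\{u_n/h,1\}(X_t)\exp\Big(-\int_0^tg(Z_s,h(X_s))\dd s\Big)$$
is a supermartingale. For $x=(z,0)$ with $z$ large and $n>z$, Lemma \ref{diff} therefore gives
$$\frac{u_n(x)}{h(x)}\ge1-\pi(x)-\EE_x\int_0^\tau g(Z_t,h(X_t))\dd t\ge\frac12 .$$
By Lemma \ref{basic}(ii), a subsequence of $(u_n)$ converges to a wave. This wave is not exponentially small on the axis, so it is slow.

\emph{Step 5: every $K\in(0,+\infty)$ occurs.} Take $\phi$ as in Step 3 and $\lambda>0$. Let $v_n\phi$ solve the Dirichlet problem in $B_n$ with data $\lambda\phi$. By comparison $v_n$ lies between $1$ and $\lambda$, so $|\LL_\phi v_n|\le Cg(z,\phi)$. For $x=(z,0)$ and $n>z$,
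$$|v_n(x)-\lambda|\le C\pi(x)+C\,\EE_x\int_0^\tau g(Z_t,\phi(X_t))\dd t .$$
The right side is independent of $n$ and tends to $0$ as $z\to+\infty$. So a limit of $(v_n\phi)$ is a slow wave with $K=\lambda K(\phi)$.

\emph{Step 6: conclusion.} By Lemma \ref{compare}, each finite $K$ corresponds to one wave only, and $\phi_K$ increases with $K$. The increase is strict by the strong maximum principle. Since $\Phi\ge\phi_K$ for all $K$, we have $K(\Phi)=+\infty$. By Steps 1 and 2, $\Phi$ is the only wave with $K=+\infty$, and the only one with $J=+\infty$.

If $K_n\to K\in[0,+\infty]$ monotonically, then $\phi_{K_n}$ converges locally uniformly to a nonnegative solution, which must be some $\phi_{K'}$. The ordering forces $K'=K$. This proves (III). Finally, if $a$ is independent of $y$, translations in $y$ preserve $\phi_0$ and the number $K(\phi)$. Hence they preserve every wave.
\end{proof}

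\begin{proof}[\bf Proof of Theorem \ref{decay}]
Under ($H_2'$), the constant $M$ in \eqref{gradest} can be taken arbitrarily small.

(I) Let $w=(\phi_1/\Phi)^m$ and $F(z)=h(z,0)^m$. By \eqref{power}, $\MM w=-m\phi_1^m(1-w)$. We have $w\le1$, and $w\to0$ in paraboloids. Stop at $T_s\wedge\tau$ and let $s\to+\infty$, using \eqref{exit} and \eqref{tight}. For $x=(z,0)$ this gives
$$w(x)=O(e^{-\gamma z})+m\,\EE_x\int_0^\tau\big(\phi_1^m(1-w)\big)(X_t)\dd t .$$
By \eqref{occ}, $w(z,0)$ is comparable to $\int_z^{+\infty}F$. Under ($H_2'$) we have $\phi_1^m(1-w)=F+o(F\Theta)$. Since $\MM\int_z^{+\infty}F=-(c+o(1))F$, Lemma \ref{diff} then gives $w(z,0)\sim\frac mc\int_z^{+\infty}F$. These are the assertions on the axis, and \eqref{gradest} extends them to paraboloids.

(II) Let $\rho=\log(h/H)$, and let $\MM$ have drift $ce_1+\nabla\log h+\nabla\log H$. In $\Gamma$,
$$|\MM\rho|=|a-A|\le C\varepsilon\Theta/z,\qquad|\rho|\le Cz,\qquad\rho(z,y)-\rho(z,0)=o(\Theta).$$
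By It\^o's formula and Lemma \ref{diff},
$$\rho(z,0)=\rho(s,0)\,\PP_{(z,0)}(T_s<\tau)+o(1)\qquad\text{as }z\to+\infty,$$
uniformly in $s\ge z$. The probability tends to $1$ uniformly. So $\rho(\cdot,0)$ is bounded, and then convergent. The limit is the same in paraboloids.

The two formulas for $H$ are the classical ones of Hartman--Wintner and Levinson \cite{Eas}. Indeed, $r=H'/H$ tends to $0$ and solves
\begin{equation}\label{riccati}
r'+cr+r^2=-A .
\end{equation}
If $A\in L^2$, then $r\in L^2$, and integrating \eqref{riccati} gives the first formula. If $A$ has bounded variation, then $(r-\sigma_2)'+(c+r+\sigma_2)(r-\sigma_2)=-\sigma_2'$ is a finite measure. Hence $r-\sigma_2\in L^1$, which gives the second.

(III) Let $v=\phi_0/H$, which tends to $0$. Then $(e^{cz}H^2v')'=e^{cz}H\phi_0\,g(z,\phi_0)=O(e^{-pcz/2})$. So $e^{cz}H^2v'=-cK_0+O(e^{-pcz/2})$ for some $K_0$. If $K_0$ were $0$, integration would contradict $\log\phi_0\sim-cz$. Hence $v\sim K_0e^{-cz}H^{-2}$ and $K_0>0$.
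\end{proof}

\begin{proof}[\bf Verification of Remark \ref{examples}(iii)]
In \eqref{riccati} write $r=r_1+r_2$, with $r_1=\kappa z^{-1/2}(\cos z-c\sin z)/(1+c^2)$. Then $r_2'+(c+2r_1+r_2)r_2=-r_1^2+O(z^{-3/2})$. So $r_2=O(1/z)$ and $cr_2=-r_2'-r_1^2+O(z^{-3/2})$. Integrating, we find $H\sim Cz^{-\kappa^2/(2c(1+c^2))}$. On the other hand $\sigma_2=-a/c-a^2/c^3+O(|a|^3)$, so $\widetilde\sigma_2\sim Cz^{-\kappa^2/(2c^3)}$.
\end{proof}

\section{Optimality of the assumptions}

In each example we choose a solution first and read off the environment.

\begin{proof}[\bf Proof of Theorem \ref{sharp}(I)]
Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\varphi=(1+e^{cz})^{-1}$. Choose $\nu$ with $2/P<\nu<(N-1)/(P+2)$, and put
$$\phi=\langle x\rangle^{-\nu}\varphi,\qquad a=\phi^P-\frac{\Delta\phi+c\phi_z}\phi=2c^2\varphi(1-\varphi)+O(\langle x\rangle^{-1}).$$
Then ($H_2$) holds, and $v\phi$ solves \eqref{wave} if and only if $\LL_\phi v+\phi^Pv(1-v^P)=0$. For $U=\langle y\rangle^{2-P\nu}$ we compute
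$$\LL_\phi U\le-(P\nu-2)\big(N-1-(P+2)\nu\big)\langle y\rangle^{-P\nu}\le-\phi^P/C .$$
So for $\lambda\in(0,1)$, the constant $\lambda$ is a subsolution and $\lambda+CU$ is a supersolution. There is a wave between $\lambda\phi$ and $(\lambda+CU)\phi$. These waves are $O(e^{-cz})$, and they are distinct because $U\to0$ as $|y|\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}(II)]
Choose $t_j\ge1$ with $t_{j+1}\ge t_j+1$, such that $\omega(z)\ge j^7$ for $z\ge e^{t_j}$. For $z\ge1$ put
$$F(z)=\frac1z\sum_j\frac1{\cosh(\log z-t_j)},\qquad G(z)=1+\int_1^zF,\qquad\delta=G^{-2}.$$
Then $C^{-1}z^{-2}\le F\le C/z$ and $|zF'|+|z^2F''|\le CF$. Also $G=O(\log z)$, and $G^6\le\omega$ for large $z$. Finally $\int^{+\infty}F=+\infty$ and $\int^{+\infty}F\delta<+\infty$.

Let $\zeta$ be smooth, even, nonincreasing on $[0,+\infty)$ and supported in $[-1,1]$, with $\zeta(0)=1$. Define
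$$\log h=\log F(z)+\zeta\Big(\frac y{\delta(z)\sqrt z}\Big)\log\delta(z).$$
Extend $h$ to $\R^2$ by replacing $z$ with a mollification of $\max\{z,z_0\}$, where $z_0$ is so large that $|\partial_z\log h|\le c/4$. The function $a_1=-(\Delta h+ch_z)/h$ is bounded, and it is $O(G^5/z)$ as $z\to+\infty$. Put $a=\min\{a_1,\langle x\rangle^{-1/2}\}$. For $|y|\le z$ and large $z$ we have $a=a_1$ and $|a|\le\omega/(2z)$. So $a$ has the required properties, $h$ is a slow solution, and $h(z,0)=F\delta$ is integrable.

Let $X$ be generated by $\LL_h$ and start at the origin. The drift of $Y$ has the sign of $Y$. By Tanaka's formula and Skorokhod's lemma, $|Y|$ dominates a reflected Brownian motion, so $\PP(|Y_t|\le r)\le Cr/\sqrt t$. Moreover $Z_t\in[ct/4,2ct]$ outside an event of exponentially small probability, and $1/h$ grows at most polynomially. For large $t$ it follows that
$$\EE\frac1{h(X_t)}\le\frac C{F(t)}\Big(1+\frac{\PP(|Y_t|\le C\delta(t)\sqrt t)}{\delta(t)}\Big)\le\frac C{F(t)} .$$
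Suppose that $\phi$ is a wave. Then $\LL_h(\phi/h)\ge\phi^2/h$. The function $m(t)=\EE(\phi/h)(X_t)$ is finite and positive, and the Cauchy--Schwarz inequality gives
$$m'(t)\ge\frac{m(t)^2}{\EE[1/h(X_t)]}\ge C^{-1}F(t)\,m(t)^2 .$$
As $\int^{+\infty}F=+\infty$, $m$ blows up in finite time, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}(III)]
For large $z$ put $\omega=\log\log z$ and $s=y/\sqrt{z\omega}$. Let $\zeta$ be smooth, even, compactly supported and nonincreasing on $[0,+\infty)$, with $\zeta'\le-\Lambda$ on $[1,2]$. Let $\phi$ be smooth, positive and even in $y$. For large $|x|$ we require $\phi=|x|^{-2}e^{-\omega\zeta(s)}$ when $|y|\le z$, and $\phi=|x|^{-2}$ otherwise. Then $\phi$ is a wave for
$$a=\phi-(\Delta\phi+c\phi_z)/\phi=O(|x|^{-1}\log\log|x|).$$

Let $\mathcal O=\{z>z_1,\ \sqrt{z\omega}<y<z\}$ with $z_1$ large. In $\mathcal O$ the drift of $\LL_\phi$ is $\big(c+o(1),\,-2\sqrt{\omega/z}\,\zeta'(s)+O(1/z)\big)$. So $U=e^{3\omega(1-s)}$ satisfies
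$$\LL_\phi U\le\frac\omega z\big(C_2s+6\zeta'(s)\big)U,$$
where $C_2$ depends only on $c$. Take $\Lambda=C_2/3$. Then $\LL_\phi U\le0$ for $s\le2$, and $\LL_\phi U\le C\omega/(z\log^3z)$ for $s\ge2$. Hence
$$B=U+\frac1{\log z}+e^{c(y-z)/4}$$
satisfies $\LL_\phi B\le-\phi$ in $\mathcal O$. Moreover $\inf_{\partial\mathcal O}B>0$ and $B(z,z/2)\to0$.

Let $v_n\phi$ solve the Dirichlet problem in $B_n$, where the boundary values of $v_n$ lie in $[1,2]$, equal $2$ for $y\ge1$ and equal $1$ for $y\le-1$. Then $1\le v_n\le2$ and $0\le\LL_\phi v_n\le2\phi$. By the maximum principle, $2-v_n(z,y)$ and $v_n(z,-y)-1$ are at most $CB(z,y)$ in $\mathcal O\cap B_n$. In the limit we obtain a wave $v\phi$ with $v(z,z/2)\to2$ and $v(z,-z/2)\to1$. This wave and its reflection in $y$ are not ordered.
\end{proof}

\section*{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{basic}]
(i) At an interior maximum of $u/v$ larger than $1$ we would have $\LL_v(u/v)\ge(g(z,u)-g(z,v))u/v>0$, which is impossible. Zero is a subsolution and large constants are supersolutions. This gives existence for the Dirichlet problem, and the strong maximum principle gives positivity.

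(ii) We have $g(z,u)\ge C^{-1}u^p$ for $u\ge1$. So for large $S$ the Keller--Osserman barrier $S(1-|x-x_0|^2)^{-2/p}$ and the constant $S$ are supersolutions. The bound follows by comparison. The solutions in $B_n$ with boundary value $S$ decrease to a solution lying above every wave, which gives $\Phi$.

Given a wave $\phi$ and $R\ge1$, evaluate the equation at a maximum point of $\phi-S|x-x_0|^2/R^2$ in $B(x_0,R)$. This gives
$$\phi(x_0)\,g_0(\phi(x_0))\le C\Big(R^{-1}+\sup_{B(x_0,R)}a^+\Big).$$
Hence $\sup_y\phi(z,y)\to0$ as $z\to+\infty$.

(iii) The operator $L$ is conjugate to $\Delta+a-c^2/4$. If $c<c_*$, the principal Dirichlet eigenvalue of $-L$ in $B_n$ is negative for large $n$. A small multiple of the eigenfunction is a subsolution, so there is a positive solution $u_n\le S$ vanishing on $\partial B_n$. By (i), the $u_n$ increase and lie below every wave. Their limit is $\phi_0$. For large $z_0$, comparison in $B_n\cap\{z>z_0\}$ gives $u_n\le Se^{-(c-\delta)(z-z_0)}$.

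The last assertion follows from (i) if $c<c_*$. If $c\ge c_*$, let $u\ge0$ be a solution vanishing on the boundary of a ball. Multiplying the equation by $e^{cz}u$ and integrating gives $\int e^{cz}u^2g(z,u)\le0$, so $u=0$.
\end{proof}

\end{document}
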